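\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem*{Density}{Density Theorem}
\newtheorem*{TheoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\rl}{\operatorname{rl}}
\newcommand{\RL}{\operatorname{RL}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\eps}{\epsilon}

\title{A short proof of the ergodic decomposition\\ for smooth interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lyubich's theorem that the non-trivial part of a
$C^2$ interval map with non-flat critical points has finitely many ergodic
components. The decomposition of the global attractor and the Hopf
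decomposition follow as well. The only dynamical result used for the ergodic
decomposition is the absence of wandering intervals. We need neither real
bounds nor bounds on intersection multiplicity, and there is no separate
argument for inflection points or for infinitely renormalizable maps.
\end{abstract}

\begin{center}\textbf{Notations}\end{center}

$\lambda$ is the Lebesgue measure, and $|I|=\lambda(I)$ for an interval $I$;

$[u,v]$ is the closed interval with endpoints $u,v$, taken in either order;

the \emph{sides} of a point $y$ in an open interval $T\ni y$ are the two
components of $T\setminus\{y\}$;

$x_n=f^nx$, $\orb(x)=\{x_n\}_{n\ge0}$, and $\omega(x)$ is the set of limit
points of this sequence;

$X$ is \emph{invariant} if $fX\subset X$, and \emph{completely invariant} if
$f^{-1}X=X$;

the \emph{distortion} of a diffeomorphism $g$ on $J$ is
$\sup_{s,t\in J}|g'(s)/g'(t)|$.

\section{Statement of the results}

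Milnor [M] asked how the global attractor of a smooth map splits into smaller
attractors. For interval maps with negative Schwarzian derivative the answer
was found by Blokh and Lyubich (see [BL]). In 1991 Lyubich [L] settled the
general $C^2$ case, by showing first that the Lebesgue measure has finitely
many ergodic components. Later van Strien and Vargas [SV] gave another proof,
as an application of their real bounds. Our purpose is to reach the same
results by a more elementary route.

Let $M$ be a compact interval. The class $\mathcal A$ consists of the $C^2$
maps $f:M\to M$ with finitely many critical points, all of them
\emph{non-flat}: near a critical point $c$,
\begin{equation}\label{form}
f=\psi\circ P\circ\varphi,\qquad P(u)=\pm|u|^r,\quad r\ge2,
\end{equation}
where $\varphi,\psi$ are $C^2$ diffeomorphisms, $\varphi(c)=0$, and the sign
may depend on the sign of $u$. Thus inflection points are allowed. Nothing is
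assumed about periodic orbits. Throughout the paper $f\in\mathcal A$.

We use the terminology of [L]. Put
\[
\rl(A)=\{x\in M:\omega(x)\subset A\},\qquad
\RL(A)=\{x\in M:\omega(x)=A\}.
\]
A cycle $Z$ is a \emph{limit cycle} if $\rl(Z)$ has interior points. A
\emph{periodic homterval} is an interval $H$ which some iterate $f^p$ maps
monotonically into itself; its \emph{cycle} is $H\cup\dots\cup f^{p-1}H$. Let
$\Lambda(f)$ be the closed set which remains when we delete from $M$ the
interiors of the sets $\rl(Z)$, for all limit cycles $Z$, and all points whose
orbits enter the interior of a cycle of periodic homtervals. The map is
\emph{ergodic} on $E$ if every completely invariant measurable subset of $E$
has zero or full measure in $E$.

\begin{Theorem}
Up to a null set, $\Lambda(f)$ is the union of finitely many disjoint
completely invariant sets $E_k$ of positive measure, on each of which $f$ is
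ergodic.
\end{Theorem}

The \emph{global attractor} $A(f)$ is the smallest closed set containing
$\omega(x)$ for almost every $x\in M$. Taking $x\in\Lambda(f)$ instead, we
obtain $A(f|\Lambda(f))$. A set $A$ is a \emph{primitive attractor} if
$\lambda(\RL(A))>0$.

\begin{Theorem}
To the components $E_k$ there correspond distinct infinite primitive
attractors $A_k\subset\Lambda(f)$, and $A(f|\Lambda(f))=\bigcup A_k$. They
have the following properties.
\begin{itemize}
\item[\rm(i)] Almost every orbit enters a cycle of periodic homtervals, or
converges to a limit cycle, or has one of the $A_k$ as its limit set.
\item[\rm(ii)] There is a critical point in every $A_k$.
\item[\rm(iii)] Two distinct primitive attractors have at most finitely many
common points.
\item[\rm(iv)] The sets $E_k$, $\RL(A_k)$ and $\rl(A_k)\cap\Lambda(f)$ are
equal mod $0$.
\item[\rm(v)] Each $A_k$ is either a cycle of intervals with a dense orbit,
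or a minimal Cantor set disjoint from the other $A_j$.
\end{itemize}
\end{Theorem}

\begin{Corollary}
There are at most as many components $E_k$ as there are critical points in
$\Lambda(f)$.
\end{Corollary}

The map is \emph{conservative} on a set if, for each measurable subset $W$ of
this set, almost every point of $W$ comes back to $W$ infinitely often. The
largest such set (mod $0$) is the \emph{conservative kernel}.

\begin{Theorem}
The conservative kernel of $f$ is equal to $A(f)$ mod $0$.
\end{Theorem}

\begin{Remark}
These statements comprise Theorems 1--5 and Corollary 1.1 of [L], apart from
the vanishing of entropy on Cantor attractors (Theorem 4(ii) there), which we
do not discuss.
\end{Remark}

Everything will be derived from one estimate. Call a sequence of open
intervals $I_i$ \emph{admissible} if $|I_i|\to0$ and no periodic point lies in
infinitely many of them. The main example is a sequence of neighborhoods
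shrinking to a non-periodic point.

\begin{Density}
Let $X\subset M$ be a measurable invariant set, and let $x\in X$ be a density
point of $X$ with infinite $\omega(x)$. Let $\{I_i\}$ be admissible, let
$a_i\in I_i\cap\omega(x)$, and let $I_i^\pm$ be the sides of $a_i$ in $I_i$.
Then
\[
\min\{\lambda(I_i^+\setminus X),\ \lambda(I_i^-\setminus X)\}=o(|I_i|).
\]
\end{Density}

The paper is organized as follows. Section 2 collects elementary facts.
Section 3 gives a distortion bound for first entries to an arbitrary interval.
The Density Theorem is proved in Section 4, and the results above are deduced
from it in Section 5.

The general plan, which is to follow a density point until it first enters a
small interval, is due to Blokh and Lyubich. The Density Theorem is a uniform
version of Corollary 4.1 of [L], which concerns finitely renormalizable maps,
and Theorems 1--3 are deduced from it along the lines of [L] and [BL].

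The difference lies in the proof of the Density Theorem. In [L] high density
is pushed forward by means of broken lines. This requires a study of chains
with large intersection multiplicity, the topological classification of limit
sets, and a special argument for infinitely renormalizable maps. We go
backward instead, and carry a single piece of information: the complement of
$X$ has definite mass on both sides of the orbit. Two observations make this
possible. First, however much the intervals of a pull-back overlap, their
\emph{shorter} sides have bounded total length (Lemma 3.1). Second, if the
pull-back is cut at a critical point whenever this preserves our information,
then it meets critical points only a bounded number of times (Lemma 4.3).
Ma\~n\'e's theorem [Ma] that almost every orbit in $\Lambda(f)$ accumulates on
a critical point is an ingredient of [L]; here it becomes a consequence
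(Lemma 5.1).

\section{Preliminaries}

We quote one theorem of Martens, de Melo and van Strien ([MMS]; see also [MS,
Chapter IV, Theorems A and B]). Its part (b) is needed only for Theorem 3.

\begin{TheoremA}
Let $f\in\mathcal A$.

{\rm(a)} If the iterates of a non-degenerate interval are pairwise disjoint,
then the orbits of its points converge to a cycle.

{\rm(b)} All cycles of sufficiently large period are hyperbolic repelling.
\end{TheoremA}

Extend $f$ to a map of class $\mathcal A$ of a compact interval $\hat M$ which
contains $M$ in its interior, in such a way that
$f(\partial\hat M)\subset\partial\hat M$. Normalize $|\hat M|=1$, and let $d$
be the number of critical points. The map $f$ is finite-to-one, and preimages
of null sets are null.

Let $T$ be an open interval in the interior of $\hat M$, and let $x_n\in T$.
The \emph{pull-back} of $T$ along $x_0,\dots,x_n$ is the sequence of open
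intervals $T_j$ in which $T_n=T$ and $T_j$ is the component of
$f^{-1}T_{j+1}\subset\hat M$ containing $x_j$. We have
$f(\partial T_j)\subset\partial T_{j+1}$. So $f:T_j\to T_{j+1}$ is a
diffeomorphism onto $T_{j+1}$, unless $T_j$ contains a critical point. If
$x_n$ is the first point of $\orb(x)$ in $T$, then $x_j$ is the first point of
$\orb(x)$ in $T_j$.

By non-flatness there is $L\ge1$ such that for every interval $J$
\begin{equation}\label{L}
\sup_J|f'|\le L\,|fJ|/|J|.
\end{equation}
Indeed, for the map $P$ of \eqref{form}, on the quarter of $J$ farthest from
$0$ we have $|P'|\ge2^{1-r}\sup_J|P'|$. This gives \eqref{L} for short
intervals near critical points. For the other short intervals it is clear, and
for long intervals it follows by compactness.

Put
\[
\Omega=\{x\in M:\omega(x)\text{ is infinite}\}.
\]
This set is completely invariant under $f|M$. It meets no periodic homterval,
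and $\Omega\subset\Lambda(f)$. Recall that a finite limit set is a cycle, and
that a cycle through a critical point attracts a neighborhood of itself. For
the other cycles we have the following.

\begin{itemize}
\item[$(*)$] Suppose that $\orb(u)$ converges to a cycle $Z$ of period $p$
without critical points, and never lands on $Z$. Let $n$ be large, and let $z$
be the point of $Z$ nearest to $f^nu$. Then $[f^nu,z]$ is a periodic homterval
with $f^{n+2p}u$ in its interior.
\end{itemize}
This holds because $f^{2p}$ is increasing near $z$, so that the $f^{2p}$-orbit
of $f^nu$ tends to $z$ monotonically.

\begin{Lemma}\label{countable}
The set $\Lambda(f)\setminus\Omega$ is at most countable.
\end{Lemma}

\begin{proof}
The orbit of a point of this set converges to a cycle $Z$ without critical
points, of period $p$ say, and by $(*)$ it lands on a point $z\in Z$. If fixed
points of $f^{2p}|M$ accumulated on $z$ from both sides, then $z$ would be
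interior to a periodic homterval. So $z$ is isolated on one side in the set of
these fixed points. There are countably many such $z$, and they have countably
many preimages.
\end{proof}

For an interval $I$ let
\[
\Delta(I)=\sup\{|U|:\ U\subset\hat M\text{ is an interval and }
f^mU\subset I\text{ for some }m\ge0\}.
\]
Note that $|I'|\le\Delta(I')\le\Delta(I)$ whenever $f^mI'\subset I$. The next
lemma is a form of the well known Contraction Principle (cf.\ [MS, Chapter
IV]).

\begin{Lemma}\label{shrink}
If $\{I_i\}$ is admissible and every $I_i$ meets $\Omega$, then
$\Delta(I_i)\to0$.
\end{Lemma}

\begin{proof}
Suppose not. After passing to a subsequence, the $I_i$ converge to a point
$a$, and $f^{m_i}U\subset I_i$ for a fixed non-degenerate interval $U$. Since
$f$ collapses no interval, $m_i\to\infty$.

Take $u\in U$. We claim that $\omega(u)$ is finite. By Theorem A(a) we may
assume that $f^kU\cap f^{k+q}U\ne\emptyset$ for some $k\ge0$, $q\ge1$. This
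persists when $k$ is increased, so we may also assume that all $m_i$ are
congruent to $k$ mod $q$. The set $W=\bigcup_{n\ge0}f^{k+nq}U$ is an interval
with $f^qW\subset W$. It contains no fixed point of $f^q$, for such a point
would lie in all but finitely many $I_i$. Hence the $f^q$-orbits in $W$ are
monotone, and the claim follows.

So $\omega(u)$ is a cycle through $a$. It has no critical point, since the
$I_i$ meet $\Omega$. By admissibility we may assume that all $I_i$ lie on one
side of $a$. By $(*)$, $[f^{m_i}u,a]$ is a periodic homterval for some $i$. It
contains $I_j$ for large $j$, and so meets $\Omega$, which is impossible.
\end{proof}

\section{An estimate of the distortion}

In this section $T_0,\dots,T_n$ are open intervals in $\hat M$ with marked
points $y_j\in T_j$, and
\[
r_j=\dist(y_j,\partial T_j).
\]

\begin{Lemma}\label{sum}
Suppose that $y_j\notin T_k$ and $T_k\not\subset T_j$ whenever $j<k$. Then
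$\sum r_j\le3$.
\end{Lemma}

\begin{proof}
Fix $T_j=(\alpha,\beta)$, and let $y_k\in(y_j,\beta)$. Then $k>j$. The
interval $T_k$ omits $y_j$ and is not contained in $T_j$, so it contains
$[y_k,\beta)$. Hence every marked point in $(y_k,\beta)$ has index greater
than $k$. Thus the marked points in $[y_j,\beta)$ are arranged in the order of
their indices, and $r_k$ is at most the distance from $y_k$ to the marked point
next to it on the left. The sum of these $r_k$ is therefore at most
$\beta-y_j$. The same argument applies to $(\alpha,y_j)$. Adding $r_j$, we get
\[
\sum_{k:\ y_k\in T_j}r_k\le\tfrac32|T_j|.
\]
Sum this over a minimal subfamily of the $T_j$ which covers $\bigcup T_j$. Such
a subfamily covers each point at most twice, so its total length is at most
$2$.
\end{proof}

The ordering of marked points used here also appears in Blokh's estimate of
the intersection multiplicity, see [L, \S3]. We do not have to bound the
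multiplicity, because the bound for $\sum r_j$ is already enough for a Koebe
lemma.

\begin{Lemma}\label{koebe}
For every $\eps\in(0,\frac12]$ there are $K\ge1$ and $\delta>0$ with the
following property. Suppose that for $j<n$ the map $f$ is a diffeomorphism of
$T_j$ onto $T_{j+1}$ with $fy_j=y_{j+1}$, and that
\[
\max|T_j|<\delta,\qquad \sum r_j\le3,\qquad r_n\ge\eps|T_n|.
\]
Let $J_n=\{t\in T_n:\dist(t,\partial T_n)>\eps|T_n|/2\}$, and let $J_j$ be the
preimage of $J_n$ in $T_j$. Then for every $j$ the distortion of $f^{n-j}$ on
$J_j$ is at most $K$, and $|J_j|\le2Kr_j/\eps$.
\end{Lemma}

Steps 1 and 2 below prove a known form of the $C^2$ Koebe Principle ([GSS,
Proposition 1], [SV, Proposition 2]). We include them for completeness.

\begin{proof}
\emph{Step 1.} For a $C^2$ map $h$ without critical points in $[t,s]$ put
\[
E_h(t,s)=\sign(s-t)\left(\frac{h''(t)}{h'(t)}
+\frac{2h'(t)}{h(s)-h(t)}-\frac{2}{s-t}\right).
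\]
Direct substitution gives the chain rule
\begin{equation}\label{chain}
E_{g\circ h}(t,s)=E_h(t,s)+|h'(t)|\,E_g(h(t),h(s)).
\end{equation}
If $h$ is a $C^2$ diffeomorphism of a compact interval, then by Taylor's
formula $E_h(t,s)\to0$ uniformly as $|s-t|\to0$. For the map $P$ of
\eqref{form} and $s=te^{2v}$ we have
\[
E_P(t,s)=\frac{r\coth r|v|-\coth|v|}{|t|}\ge0,
\]
because $w\coth w$ increases for $w>0$. In view of \eqref{form} and
\eqref{chain}, for every $\sigma>0$ there is $\delta>0$ such that
$E_f(t,s)\ge-\sigma$ whenever $|s-t|<\delta$ and $[t,s]$ contains no critical
point. We take the $\delta$ which corresponds to
\[
\sigma=(1+6K/\eps)^{-1},\qquad\text{where } K=e^{1+4/\eps}.
\]

\emph{Step 2.} Fix $j<n$, and let $F=f^{n-j}$ and $t\in J_j$. On each side of
$t$ in $T_j$ there is a point $s$ with $|F(s)-F(t)|=\eps|T_n|/2$. Choose one
for which $(s-t)F''(t)/F'(t)\le0$. Then
\[
-\left|\frac{F''(t)}{F'(t)}\right|+\frac{4|F'(t)|}{\eps|T_n|}
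\ \ge\ E_F(t,s)\ \ge\ -\sigma\sum_{i=0}^{n-j-1}|Df^i(t)|,
\]
the second inequality being a consequence of \eqref{chain}. Integration over
$J_j$ gives
\begin{equation}\label{var}
\int_{J_j}\left|\frac{F''}{F'}\right|
\le\frac4\eps+\sigma\sum_{i=j}^{n-1}|J_i|.
\end{equation}

\emph{Step 3.} Both sides of $y_n$ in $J_n$ have length at least
$\eps|J_n|/2$. So, if $f^{n-i}$ has distortion at most $K$ on $J_i$, then
$r_i\ge\eps|J_i|/(2K)$. It remains to bound the distortion, which we do by
descending induction, starting from the trivial case $j=n$. If the bound holds
for all $i>j$, then
\[
\sum_{i=j}^{n-1}|J_i|\le1+\frac{2K}{\eps}\sum r_i\le\sigma^{-1}.
\]
By \eqref{var}, the distortion of $f^{n-j}$ on $J_j$ is at most
$e^{4/\eps+1}=K$.
\end{proof}

\section{Pulling back obstacles}

Fix $X$ and $x$ as in the Density Theorem, and put $Y=\hat M\setminus X$. Then
$f^{-1}Y\subset Y$ and $\orb(x)\subset\Omega$.

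An open interval $T$ in the interior of $\hat M$ is called an
\emph{$\eps$-obstacle at time $n$} if $x_n$ is the first point of $\orb(x)$ in
$T$, and
\[
\lambda(Y\cap S)\ge\eps|T|\quad\text{for both sides $S$ of $x_n$ in $T$.}
\]
In this case $\dist(x_n,\partial T)\ge\eps|T|$ and $\eps\le\frac12$. Since $x$
is a density point of $X$, there are no short $\eps$-obstacles at time $0$. We
shall show that a failure of the Density Theorem produces an obstacle, and
that an obstacle can be moved back to time $0$ in a bounded number of steps.

The first lemma is an application of the ``rising sun'' argument of F.~Riesz.

\begin{Lemma}\label{sun}
Let $I=(\alpha,\beta)\subset\hat M$ and $a\in I\cap\omega(x)$. Suppose that
$\lambda(Y\cap S)>\eps|I|$ for both sides $S$ of $a$ in $I$. Then $I$ contains
an $\eps^2/2$-obstacle.
\end{Lemma}

\begin{proof}
Let the function $\Phi(t)=\lambda(Y\cap[\alpha,t])-\eps t$ attain its minimum
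over $[\alpha,\beta]$ at $u$, and its maximum at $v$. By assumption,
$\Phi>\Phi(\alpha)$ on $[a,\beta]$ and $\Phi<\Phi(\beta)$ on $[\alpha,a]$.
Hence $u<a<v$, and for all $t\in[u,v]$
\[
\lambda(Y\cap[u,t])\ge\eps(t-u),\qquad
\lambda(Y\cap[t,v])\ge\eps(v-t).
\]
Let $x_n$ be the first point of $\orb(x)$ in $(u,v)$. By symmetry we may assume
that $\rho=x_n-u\le v-x_n$. Put $w=\min\{v,\,u+2\rho/\eps\}$ and $T=(u,w)$.

We have $\lambda(Y\cap[u,x_n])\ge\eps\rho$. If $w=v$, then also
$\lambda(Y\cap[x_n,w])\ge\eps\rho$. If $w<v$, then
$\lambda(Y\cap[u,w])\ge2\rho$, so $\lambda(Y\cap[x_n,w])\ge\rho$. Since
$|T|\le2\rho/\eps$, the interval $T$ is an $\eps^2/2$-obstacle at time $n$.
\end{proof}

Next we move an obstacle back to the nearest critical moment.

\begin{Lemma}\label{step}
For every $\eps\in(0,\frac12]$ there are $\eta=\eta(\eps)\in(0,\eps)$ and
$\delta>0$ with the following property. Let $T$ be an $\eps$-obstacle at time
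$n>0$ with $\Delta(T)<\delta$, and let $\{T_j\}$ be its pull-back along
$x_0,\dots,x_n$. Let $k<n$ be the largest index for which $T_k$ contains a
critical point, or $k=0$ if there is none. Then $T_k$ contains an
$\eta$-obstacle $Q$ at time $k$ such that
\[
|Df^{n-k}|\le\frac{\eps|T|}{\eta|Q|}\quad\text{on }Q.
\]
\end{Lemma}

\begin{proof}
Let $k<j<l\le n$. Then $x_j\notin T_l$, because $x_l$ is the first point of
the orbit in $T_l$. Also $T_l\not\subset T_j$, because otherwise $T_j\ni x_j$
would be a periodic homterval. So Lemmas \ref{sum} and \ref{koebe} apply to
$T_{k+1},\dots,T_n$, with the marked points $x_j$. Take $K$, $\delta$ and the
intervals $J_j$ from Lemma \ref{koebe}, and put $\eta=\eps/(2KL)$.

Let $Q\subset T_k$ be the component of $f^{-1}J_{k+1}$ containing $x_k$. By
\eqref{L}, on $Q$ we have
\[
|Df^{n-k}|\le K\frac{|J_n|}{|J_{k+1}|}\cdot L\frac{|J_{k+1}|}{|Q|}
\le\frac{\eps|T|}{2\eta|Q|}.
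\]
Let $S$ be a side of $x_k$ in $Q$. The map $f^{n-k}$ sends one endpoint of $S$
to $x_n$ and the other to $\partial J_n$. So $f^{n-k}S$ covers a side of $x_n$
in $J_n$, and hence $\lambda(Y\cap f^{n-k}S)\ge\eps|T|/2$. Since
$f^{-1}Y\subset Y$, the bound for the derivative gives
$\lambda(Y\cap S)\ge\eta|Q|$.
\end{proof}

Each application of this lemma worsens the constant, so we have to bound the
number of applications. This is the main point of the proof.

\begin{Lemma}\label{main}
For every $\eps\in(0,\frac12]$ there is $\delta>0$ such that no
$\eps$-obstacle $T$ satisfies $\Delta(T)<\delta$.
\end{Lemma}

\begin{proof}
Let $N=(d+1)(2d+1)$. Define $\eps_0>\eta_1>\eps_1>\dots>\eta_N>\eps_N$ by
\[
\eps_0=\eps,\qquad \eta_s=\eta(\eps_{s-1}),\qquad \eps_s=\eta_s^2/4.
\]
Choose $\delta$ so small that
\begin{itemize}
\item Lemma \ref{step} holds with this $\delta$ for
$\eps_0,\dots,\eps_{N-1}$;
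\item an interval shorter than $\delta$ contains at most one critical point;
\item no interval shorter than $\delta$ is an $\eps_N$-obstacle at time $0$.
\end{itemize}
Suppose that $V_0$ is an $\eps$-obstacle at time $n_0$ with
$\Delta(V_0)<\delta$. Then $n_0>0$.

\medskip
\emph{The construction.} For $s=1,\dots,N$ we construct an $\eps_s$-obstacle
$V_s$ at a time $n_s>0$, with $\Delta(V_s)<\delta$. Write $z_s=x_{n_s}$.

Apply Lemma \ref{step} to $V_{s-1}$. It gives a time $n_s<n_{s-1}$, the
interval $U_s\ni z_s$ of the pull-back of $V_{s-1}$, and an $\eta_s$-obstacle
$Q_s\subset U_s$ at time $n_s$. By the choice of $\delta$ we have $n_s>0$, and
so $U_s$ contains exactly one critical point $c_s$. We call step $s$ a
\emph{pass} if
\[
c_s\in Q_s\quad\text{and}\quad\lambda(Y\cap[z_s,c_s])<\eps_s|Q_s|,
\]
and then we put $V_s=Q_s$. Otherwise we call it a \emph{cut}; then
$z_s\ne c_s$, and we let $V_s$ be the component of $Q_s\setminus\{c_s\}$
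containing $z_s$. In both cases $V_s$ is an $\eps_s$-obstacle at time $n_s$.

Let $1\le s<t\le N$. Then $z_t\notin U_s$, because $n_t<n_s$. Multiplying the
bounds of Lemma \ref{step}, and using $\eps_i<\eta_i$ and $|V_i|\le|Q_i|$, we
obtain
\begin{equation}\label{tele}
f^{n_s-n_t}V_t\subset V_s,\qquad
|Df^{n_s-n_t}|\le\frac{\eta_s|V_s|}{\eta_t|V_t|}\quad\text{on }V_t.
\end{equation}

\medskip
\emph{There are at most $d$ passes.} If step $s$ is a pass, then for both sides
$S$ of $c_s$ in $V_s$
\begin{equation}\label{mass}
\lambda(Y\cap S)\ge(\eta_s-\eps_s)|V_s|\ge\eta_s|V_s|/2.
\end{equation}
Suppose that steps $s<t$ are passes with $c_s=c_t=c$. Since $z_t\notin V_s$,
the interval $[z_t,c]$ contains a side of $c$ in $V_s$. Therefore
\begin{equation}\label{small}
\eta_s|V_s|/2\le\lambda(Y\cap[z_t,c])<\eta_t^2|V_t|/4.
\end{equation}
In particular $|V_s|<\eta_t|V_t|/2$, and by \eqref{mass} for step $t$ this is
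at most $\dist(c,\partial V_t)$. So $V_s\subset V_t$. By \eqref{tele} and
\eqref{small}, $f^{n_s-n_t}$ maps $V_t$ into itself with
$|Df^{n_s-n_t}|\le\eta_t/2<1$. Then $\orb(x)$ converges to a cycle, which is
false. Thus different passes occur at different critical points.

\medskip
\emph{There are at most $2d$ cuts in a row.} Otherwise there are $s<t$ such
that all the steps $s,\dots,t$ are cuts, $c_s=c_t=c$, and $z_s$, $z_t$ lie on
the same side of $c$. Put $H=[z_t,c]\subset U_t$. Since $z_t\notin U_s$, the
interval $H$ contains the side of $c$ in $U_s$ which contains $z_s$. Hence
$V_s\subset H$.

For every $i$, the map $f^{n_{i-1}-n_i}:U_i\to V_{i-1}$ is monotone on each
side of $c_i$. In particular it is monotone on $H$ when $i=t$, and on $V_i$
when $s<i<t$. So $f^{n_s-n_t}$ maps $H$ monotonically into $V_s\subset H$. Thus
$H$ is a periodic homterval containing $z_t\in\Omega$, which is impossible.

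\medskip
Consequently there are at most $d+2d(d+1)=N-1$ steps, while we have made $N$.
\end{proof}

\begin{proof}[Proof of the Density Theorem]
If the theorem fails, then for some $\eps\in(0,\frac12)$ infinitely many $I_i$
satisfy the assumptions of Lemma \ref{sun}, and so contain
$\eps^2/2$-obstacles. Every $I_i$ meets $\orb(x)\subset\Omega$, so
$\Delta(I_i)\to0$ by Lemma \ref{shrink}. This contradicts Lemma \ref{main}.
\end{proof}

\section{Proof of the main results}

We begin with a description of typical limit sets. Theorem 1 uses only the
presence of a critical point in them, so a reader who accepts Ma\~n\'e's
theorem may go directly to its proof.

\begin{Lemma}\label{limit}
For almost every $x\in\Omega$, the set $A=\omega(x)$ is one of the following:

{\rm(a)} a cycle of intervals with a dense orbit and with a critical point in
its interior;

{\rm(b)} a minimal Cantor set containing a critical point.
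\end{Lemma}

\begin{proof}
Suppose first that $A$ has a non-degenerate component $H$. The orbit of $x$
visits $H$ more than once, so $f^pH\subset H$ for some $p$, and
$A=H\cup\dots\cup f^{p-1}H$. Since $H$ is not a periodic homterval, (a) holds.
From now on $A$ is nowhere dense.

For every union $W$ of two open intervals with rational endpoints, consider
the closed invariant set $X_W=\{y\in M:\orb(y)\cap W=\emptyset\}$. After
discarding a null set of points $x$, we may assume that each $x_n$ is a density
point of each $X_W$ which contains it.

Suppose that (b) fails. Then $A$ is not minimal, or it is minimal and contains
no critical point. In each case we shall find a backward orbit
$a_0,a_{-1},a_{-2},\dots$ in $A$, with $a_0$ non-periodic, which has the
following property. For every sufficiently short open interval $T_0$ centered
at $a_0$, the intervals $T_{-m}\ni a_{-m}$ of its pull-back contain no critical
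points, and
\begin{equation}\label{back}
\sum_{m\ge0}\dist(a_{-m},\partial T_{-m})\le2.
\end{equation}
Note that for a non-periodic $a_0\in A$, Lemma \ref{shrink} gives
$\sup_m|T_{-m}|\to0$ as $|T_0|\to0$.

\medskip
\emph{Case 1: $A$ has a non-empty proper closed invariant subset $B$.} Take an
open interval $V$ which meets $A$, has endpoints outside $A$, and has closure
disjoint from $B$. The orbit of $x$ visits $V$ infinitely often and accumulates
on $B$. So it enters $V$ after arbitrarily long stays outside $V$. Passing to a
limit, we get a backward orbit in $A$ with $a_0\in V$ and $a_{-m}\notin V$ for
$m\ge1$. Applying $f^l$, we see that no $a_{-l}$ lies in the closure of
$\{a_{-m}:m>l\}$. In particular these points are distinct, so they are not all
periodic. Dropping some initial terms, we may assume that $a_0$ is not
periodic.

If $T_0$ is short enough, then all $T_{-m}$ with $m\ge1$ are disjoint from
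$T_0$. Hence the $T_{-m}$ are pairwise disjoint. This gives \eqref{back}. Only
finitely many of them contain critical points, and we remove these by dropping
initial terms once more.

\medskip
\emph{Case 2: $A$ is minimal and contains no critical point.} Since $fA=A$, the
point $a_0=\max A$ has a backward orbit in $A$. Its terms are distinct, because
$A$ contains no periodic point. If $T_0$ is short, then no $T_{-m}$ contains a
critical point. The right side of $a_0$ in $T_0$ misses $A$, so one side of
$a_{-m}$ in $T_{-m}$ lies in a component of $\hat M\setminus A$ with endpoint
$a_{-m}$. Each component occurs at most twice, and \eqref{back} follows.

\medskip
Now fix a short $T_0$. Let $J_0$ be its middle half, and let $J_{-m}$ be the
preimage of $J_0$ in $T_{-m}$. By \eqref{back} and Lemma \ref{koebe} with
$\eps=\frac12$, the maps $f^m:J_{-m}\to J_0$ have uniformly bounded distortion,
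and $|J_{-m}|\to0$. The sequence $\{J_{-m}\}$ is admissible: in Case 1 its
terms are disjoint, and in Case 2 a point lying in infinitely many of them
belongs to $A$, and so is not periodic.

On each side of $a_0$ in $J_0$ choose a rational open interval whose closure
misses $A$, and let $W$ be the union of the two. Some $x_n$ belongs to $X_W$,
and so is a density point of $X_W$. On the other hand, $f^{-m}W$ is disjoint
from $X_W$, and on both sides of $a_{-m}$ in $J_{-m}$ it has measure at least a
fixed multiple of $|J_{-m}|$. This contradicts the Density Theorem.
\end{proof}

\begin{proof}[Proof of Theorem 1]
For a critical point $c$ let $\Omega_c=\{x\in\Omega:c\in\omega(x)\}$. By Lemmas
\ref{countable} and \ref{limit}, these completely invariant sets cover
$\Lambda(f)$ mod $0$. If $\Omega_c\ne\emptyset$, then $c$ is not periodic, so
the sequence $I_i=(c-1/i,\,c+1/i)$ is admissible. By the Density Theorem, an
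invariant set $X\subset\Omega_c$ of positive measure occupies, for every large
$i$, more than half of one of the two sides of $c$ in $I_i$. Hence $\Omega_c$
cannot contain three disjoint sets of this kind.

So a partition of $\Omega$ into completely invariant sets of positive measure
has at most $2d$ elements. Take such a partition with the largest possible
number of elements. Then $f$ is ergodic on each of them.
\end{proof}

\begin{proof}[Proof of Theorem 2]
For each rational open interval $V$, the set
$\{x:\omega(x)\cap V\ne\emptyset\}$ is completely invariant. By ergodicity,
almost all $x\in E_k$ therefore have the same limit set $A_k$. It is an
infinite primitive attractor, and it lies in the closure of $\Omega$, hence in
$\Lambda(f)$. The equality $A(f|\Lambda(f))=\bigcup A_k$ and statement (i)
follow, and every infinite primitive attractor is one of the $A_k$. Statement
(ii) is contained in Lemma \ref{limit}.

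To prove (iii), suppose that $B=A_j\cap A_k$ is infinite for some $j\ne k$.
Take a strictly monotone sequence $u_i\in B$, and let $a\in B$ be its limit. If
$a$ is not periodic, put $v_i=a$. If $a$ has period $p$, put
$v_i=f^{2p}u_i\in B$. In the latter case the cycle of $a$ has no critical
point, so
\[
\frac{v_i-a}{u_i-a}\to Df^{2p}(a)>0.
\]
Moreover $v_i\ne u_i$ for large $i$. Otherwise $[u_i,a]$ would be a periodic
homterval with $u_{i+1}$ in its interior, and so would meet $\Omega$.

Attach to the two ends of $C_i=[u_i,v_i]$ open intervals $L_i$ and $R_i$ of
length $\kappa|C_i|$, and put $I_i=L_i\cup C_i\cup R_i$. These intervals
converge to $a$. If $a$ is periodic and the constant $\kappa>0$ is small, they
omit $a$ for large $i$. So in both cases $\{I_i\}$ is admissible.

Along a subsequence, one of our two components, say $E_j$, occupies at most
half of $C_i$. Apply the Density Theorem to $E_j$ and the interior of
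$L_i\cup C_i$, marking the common endpoint of $L_i$ and $C_i$. It gives
$\lambda(L_i\setminus E_j)=o(|I_i|)$. In the same way
$\lambda(R_i\setminus E_j)=o(|I_i|)$. So $E_k$ misses more than half of $L_i$
and more than half of $R_i$. This contradicts the Density Theorem for $E_k$,
the intervals $I_i$ and the points $u_i$.

This proves (iii), and shows that $A_j\subset A_k$ only when $j=k$. Hence the
$A_k$ are distinct, and mod $0$
\[
E_k\subset\RL(A_k)\subset\rl(A_k)\cap\Lambda(f)
=\bigcup_{j:\ A_j\subset A_k}E_j=E_k,
\]
which is (iv). Finally, (v) follows from Lemma \ref{limit} and (iii), since an
infinite minimal set has no non-empty finite invariant subset.
\end{proof}

\begin{proof}[Proof of Corollary 1.1]
By Lemma \ref{limit} we can choose a critical point $c_k\in A_k$, interior to
$A_k$ if $A_k$ is a cycle of intervals. Suppose that $c_k\in A_j$ with
$j\ne k$. By Theorem 2(v), $A_k$ is a cycle of intervals. Then almost every
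orbit from $E_j$ enters $A_k$, so $A_j\subset A_k$, contrary to Theorem 2(iii).
Thus the points $c_k\in\Lambda(f)$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Almost every point $x$ of the conservative kernel is recurrent, and so
satisfies $x\in\omega(x)\subset A(f)$. It remains to show that $f$ is
conservative on $A(f)$. If it is not, there is a compact set $W\subset A(f)$ of
positive measure, no point of which ever returns to $W$. In particular $W$
contains no periodic points.

Only countably many orbits converge to hyperbolic repelling cycles. By Theorem
A(b), all other cycles lie in the closed set of fixed points of a single
iterate of $f$. Hence $A(f)\setminus\bigcup A_k$ consists of periodic points,
and $W\subset\bigcup A_k$. Since $A_k\subset\rl(A_k)\cap\Lambda(f)$, Theorem
2(iv) allows us to shrink $W$ so that $W\subset A_k\cap\RL(A_k)$ for some $k$.

The set $X=\bigcup_{n\ge1}f^nW$ is invariant, has positive measure, and is
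disjoint from $W$. All its points have the limit set $A_k$. Let $a\in W$ be a
density point of $W$. Then $a\in A_k$ is not periodic, and $X$ has density zero
at $a$. This contradicts the Density Theorem for the intervals
$(a-1/i,\,a+1/i)$.
\end{proof}

\end{document}
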